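# The Wigner–Yanase axioms characterize metric adjusted skew information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen proved that every metric adjusted skew information is convex, additive, unitarily invariant, and equal to the variance on pure states. We prove the converse: every nonnegative lower semicontinuous functional with these properties is a metric adjusted skew information. We do not assume that the functional is quadratic, homogeneous or continuous in the observable, or that it satisfies a data processing inequality. More generally, we classify the additive, convex, unitarily invariant functionals that are dominated by a multiple of the largest quantum Fisher information. We also classify the additive asymmetry monotones that satisfy the same bound.

## 1. Introduction

### Setting

All Hilbert spaces are finite-dimensional, and a channel is a completely positive trace-preserving map. A *system* is a pair $(\rho,A)$, where $\rho$ is a faithful state (a positive definite density matrix) and $A$ is Hermitian. Write
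$$\rho_t=\mathcal U_t\rho=e^{-itA}\rho e^{itA},\qquad \dot\rho=i[\rho,A],\qquad A\boxplus B=A\otimes1+1\otimes B,$$
and $A^{(n)}=A\boxplus\dots\boxplus A$. On each space, $\mathcal U_t$ refers to the observable of that space. A channel $\Phi$ is *covariant* if $\Phi\,\mathcal U_t=\mathcal U_t\Phi$ for all real $t$. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm.

A *Morozova–Chentsov function* is a function $c(x,y)=1/(yf(x/y))$, where $f>0$ is operator monotone on $(0,\infty)$ and $f(t)=tf(1/t)$. We do not normalize $f(1)$. Let $p_i$ be the eigenvalues of $\rho$, and let $A_{ij}$ be the entries of $A$ in an eigenbasis of $\rho$. Put
$$J^c(\rho,A)=\sum_{i,j}(p_i-p_j)^2c(p_i,p_j)|A_{ij}|^2 .$$
If $m(c)=f(0+)>0$, then $c$ is called *regular*, and
$$I^c=\tfrac12m(c)J^c$$
is Hansen's *metric adjusted skew information*. It extends continuously to all states. We also use the right logarithmic derivative Fisher information
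$$Q(\rho,A)=\operatorname{Tr}\dot\rho\,\rho^{-1}\dot\rho ,$$
which is $J^c$ for $c(x,y)=(x+y)/(2xy)$.

A real function $I$ on systems of all dimensions is called

* **invariant** if $I(V\rho V^*,VAV^*)=I(\rho,A)$ for every unitary $V$;
* **convex** if $\rho\mapsto I(\rho,A)$ is convex for every $A$;
* **additive** if $I(\rho\otimes\sigma,A\boxplus B)=I(\rho,A)+I(\sigma,B)$;
* **monotone** if $I(\Phi\rho,B)\le I(\rho,A)$ whenever $\Phi$ is covariant and both sides are defined;
* **dominated** if $0\le I\le CQ$ for one constant $C$ independent of the system.

### Previous results

Wigner and Yanase [1] proposed convexity, additivity and invariance in time as requirements for a measure of information relative to a conserved quantity. Lieb [2] proved convexity of the Wigner–Yanase–Dyson informations. Hansen [3, §3.1, Theorems 3.7 and 3.8] proved that every $I^c$ is invariant, convex, additive, bounded by the variance, and equal to the variance on pure states. His introduction says that "all well-behaved measures of quantum information" arise in this way. What is proved there is that the functionals $I^c$ are well behaved.

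Cai and Hansen [4] simplified the convexity proof and treated non-regular $c$. Zhang et al. [5] proved that $I^c$ is monotone. Takagi [6] showed that no $I^c$ has the superadditivity property that Wigner and Yanase had also conjectured.

The strongest results that I know in the converse direction are the following.

* Petz [7] classified monotone metrics. He assumes an inner product on each tangent space and contractivity under *all* channels.
* Yu [9], proving a conjecture of Tóth and Petz [8], identified the convex roof of the variance with a quarter of the symmetric logarithmic derivative Fisher information. This gives the *largest* convex functional that equals the variance on pure states.
* Kimura [10] lists the axioms, notes that Hansen's functionals satisfy them, and constructs further solutions when additivity is dropped.
* Yamaguchi and Tajima [11] proved that a one-parameter family of quantum Fisher informations, together with the symmetry subgroups, determines covariant conversion rates with vanishing error, for every compact Lie group.

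The last theorem concerns approximate conversions, and an abstract monotone has no evident reason to respect those. Even Fisher informations are not asymptotically continuous. Section 8 gives an additive convex monotone that is not a Fisher information.

### New results

**Theorem 1.** *Let $I$ be a real function on systems that is not identically zero. The following are equivalent.*

*(a) $I$ is additive, dominated, invariant and convex.*

*(b) $I$ is additive, dominated and monotone.*

*(c) $I=J^c$ for a Morozova–Chentsov function $c$, which is then unique.*

**Theorem 2.** *Let $I\ge0$ be additive. Suppose that $I$ is either invariant and convex, or monotone.*

*(i) If $I\le\operatorname{Var}$ on systems, then $I=\kappa I^c$ for a regular $c$ and some $\kappa\in[0,1]$.*

*(ii) Suppose that $I$ is defined on all states, has the assumed properties there, and equals the variance on pure states. Then $I=\kappa I^c$ on faithful states. If $I$ is also lower semicontinuous in the state, then $I=I^c$ on all states.*

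The implication (c)⇒(a) is due to Hansen and Cai–Hansen. The new content is that (a) and (b) each imply (c), together with Theorem 2. Thus Hansen's theorem becomes an equivalence, and his $\lambda$-skew informations [3, Corollary 3.6] generate every lower semicontinuous solution of the axioms. In particular, the axioms force $I$ to be a quadratic form in $A$, although they do not assume even measurability in $A$.

### Method

We attach to each system a finitely supported function on $(0,1)$, its *profile*. Many copies of two systems with the same profile can be converted into each other approximately, for short times (Section 6). The main step makes such a conversion exact and covariant at an arbitrarily small cost in $I$ per copy (Sections 4 and 5). It uses a clock whose error has compact support, and a filter that turns trace-norm approximation into an operator inequality. It follows that $I$ is a linear function of the profile, and convexity identifies the kernel.

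The filter uses Schur–Weyl duality in the spirit of Kahn and Guţă [12]. Central limit arguments for classical uniqueness theorems of Chentsov type appear in Dowty [13]. Other borrowed ideas are credited where they are used.

## 2. Preliminaries

The subgroup generated by a finite nonempty set $S\subset\mathbb R$ is isomorphic to some $\mathbb Z^m$. Large boxes in this subgroup give a sequence of finite sets $F\subset\mathbb R$ along which
$$\frac{|F+S|}{|F|}\to1,\qquad \frac{|F\cap(F+\nu)|}{|F|}\to1\quad(\nu\in S).\tag{1}$$
We equip $\mathbb C^F$ with the observable $L|\gamma\rangle=\gamma|\gamma\rangle$.

**Lemma 3.** *Let $(\zeta,A)$ be a system. Suppose that $\zeta=\mathbb E\,\zeta_x$ and $\dot\zeta=\mathbb E[z(x)\zeta_x]$, where the $\zeta_x$ are states and $z$ is real. Then $Q(\zeta,A)\le\mathbb E z^2$.*

*Proof.* We may assume $\mathbb Ez^2<\infty$. The block matrix
$$\mathbb E\begin{pmatrix}\zeta_x&z\zeta_x\\ z\zeta_x&z^2\zeta_x\end{pmatrix}$$
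is positive. Its Schur complement gives $\dot\zeta\zeta^{-1}\dot\zeta\le\mathbb E[z^2\zeta_x]$. Take the trace. ∎

For $0<t<1$, let $T_t\xi=(1-t)\xi+t(\operatorname{Tr}\xi)1/d$ be the depolarizing channel on $\mathbb C^d$. It is covariant for every observable. The next lemma is the classical simulation argument of quantum metrology; see [14].

**Lemma 4.** *For each Hermitian $B$ on $\mathbb C^d$ and each $t\in(0,1)$, there is $M_t<\infty$ such that*
$$Q(T_t^{\otimes n}\xi,B^{(n)})\le M_tn$$
*for all $n$ and all states $\xi$ on $(\mathbb C^d)^{\otimes n}$.*

*Proof.* The state $\zeta=T_t^{\otimes n}\xi\ge(t/d)^n1$ is faithful. Let $D=i[\,\cdot\,,B]$. The Choi matrix of $T_t$ is positive definite, so $T^{\pm}=T_t\pm bDT_t$ are channels for some $b>0$.

For independent uniform signs $x_1,\dots,x_n$, put $\zeta_x=(T^{x_1}\otimes\dots\otimes T^{x_n})\xi$. Then
$$\zeta=\mathbb E\zeta_x,\qquad \dot\zeta=b^{-1}\mathbb E\Big[\Big(\sum_jx_j\Big)\zeta_x\Big].$$
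Lemma 3 gives the claim with $M_t=b^{-2}$. ∎

## 3. Convexity implies monotonicity

**Proposition 5.** *In Theorem 1, (a) implies (b).*

We adapt Uhlmann's argument of averaging over unitaries. An auxiliary system makes up for the fact that only unitaries commuting with the observable may be used.

*Proof.* For any state $\rho$, let $\bar I(\rho,A)\in[0,\infty]$ be the infimum of $\liminf_k I(\rho^k,A)$ over all sequences of faithful states $\rho^k\to\rho$. A finite convex function on an open convex set is continuous, so $\bar I=I$ on faithful states.

The function $\bar I$ is invariant, convex, lower semicontinuous, and subadditive on tensor products. By domination, it vanishes when $[\rho,A]=0$. Extend it homogeneously of degree one to positive matrices. Then $\bar I(X+Y,A)\le\bar I(X,A)+\bar I(Y,A)$.

*Partial traces.* We claim that
$$\bar I(\operatorname{Tr}_2\rho,A)\le\bar I(\rho,A\boxplus B).\tag{2}$$
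By the definition of $\bar I$, it suffices to treat faithful $\rho$. Choose an eigenbasis $B|j\rangle=b_j|j\rangle$. Put $\varrho_j=\langle j|\rho|j\rangle>0$ and $\varrho=\sum_j\varrho_j=\operatorname{Tr}_2\rho$.

Take $F$ as in (1) for $S=\{b_j\}$, and adjoin the system $(1/|F|,L)$. This does not change $I$. For $e\in F+S$, the eigenspace of $B\boxplus L$ with eigenvalue $e$ is spanned by the vectors $|j\rangle|e-b_j\rangle$ with $e-b_j\in F$. Let $\pi_e$ be the maximally mixed state on this eigenspace.

Average over all unitaries of the last two factors that commute with $B\boxplus L$. The result is
$$\zeta=\frac1{|F|}\sum_{e\in F+S}\ \sum_{j:\,e-b_j\in F}\varrho_j\otimes\pi_e .$$
By invariance and convexity, $\bar I(\zeta,A\boxplus B\boxplus L)\le I(\rho,A\boxplus B)$. Put
$$\beta=\frac1{|F|}\sum_{e\in F+S}\pi_e,\qquad \beta_j=\frac1{|F|}\sum_{e\in(F+S)\setminus(F+b_j)}\pi_e .$$
These matrices commute with $B\boxplus L$. Moreover $\beta>0$, $\operatorname{Tr}\beta\ge1$, and $\operatorname{Tr}\beta_j=|F+S|/|F|-1$. Since $\varrho\otimes\beta=\zeta+\sum_j\varrho_j\otimes\beta_j$, we get
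$$I(\varrho,A)\le \bar I(\varrho\otimes\beta,A\boxplus B\boxplus L)\le I(\rho,A\boxplus B)+\Big(\frac{|F+S|}{|F|}-1\Big)\sum_j\bar I(\varrho_j,A).$$
The last sum is finite and independent of $F$. Thus (1) proves (2).

*Isometries.* Let $V$ be an isometry with $VA=BV$, and let $v$ be a unit vector with $Av=av$. The isometries $x\mapsto Vx\otimes v$ and $x\mapsto Vv\otimes x$ both intertwine $A+a$ with $B\boxplus A$. Working in each eigenspace of $B\boxplus A$, we find a unitary that commutes with $B\boxplus A$ and carries one isometry to the other. By (2), invariance and subadditivity,
$$\bar I(V\rho V^*,B)\le\bar I(V\rho V^*\otimes vv^*,B\boxplus A)=\bar I(Vvv^*V^*\otimes\rho,B\boxplus A)\le\bar I(\rho,A).$$

*Covariant channels.* The Choi matrix of a covariant channel commutes with $B\boxplus(-A^T)$. Diagonalizing the two together gives Kraus operators with $BK_j-K_jA=\nu_jK_j$ for real $\nu_j$. The Stinespring isometry $\sum_jK_j\otimes|j\rangle$ then intertwines $A$ with $B\boxplus(-\operatorname{diag}\nu_j)$. The two preceding cases prove monotonicity. ∎

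## 4. Mixing and clocks

**In Sections 4–6, $I$ is additive and monotone, and $0\le I\le CQ$.** In particular, $I$ is invariant.

**Lemma 6.** *For faithful states $\tau,\xi$ and $0<\delta<1$,*
$$I((1-\delta)\tau+\delta\xi,A)\le I(\tau,A)+C\delta\,Q(\xi,A).\tag{3}$$
*Consequently $I(\cdot,A)$ is continuous on faithful states.*

*Proof.* Adjoin to $(\tau,A)$ the system $(\delta\xi\oplus(1-\delta),A\oplus0)$, on which $Q$ equals $\delta Q(\xi,A)$. Measure which summand the adjoined system occupies. Output the adjoined system if it is in the first summand, and the original system otherwise. This channel is covariant and produces $(1-\delta)\tau+\delta\xi$, which proves (3).

Now let $Q(\cdot,A)\le M$ on a ball of faithful states of radius $2r$. Let $\tau,\tau'$ lie in the concentric ball of radius $r$, with $\|\tau-\tau'\|\le\delta r$. Apply (3) with $\xi=\tau+(\tau'-\tau)/\delta$, and then exchange $\tau$ and $\tau'$. This gives $|I(\tau,A)-I(\tau',A)|\le CM\delta$. ∎

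A *window* is a probability density $g=\phi^2$ with $\phi\in C_c^\infty(\mathbb R)$ real. Put $\mathcal F(g)=4\int\phi'^2$. By dilation, $\mathcal F(g)$ can be made arbitrarily small.

Implementing a non-covariant channel with a reference frame is a standard idea [15]. We need the following version of it.

**Lemma 7.** *Let $(\rho,A)$ be a system and $g$ a window. Let $\Phi$ be any channel into a space with observable $B$. If*
$$\tau=\int g(s)\,\mathcal U_{-s}\Phi(\rho_s)\,ds$$
*is faithful, then $I(\tau,B)\le I(\rho,A)+C\mathcal F(g)$.*

*Proof.* Write $\mathcal U_{-s}\Phi\,\mathcal U_s=\sum_{\nu\in S}e^{i\nu s}\Phi_\nu$ with $S$ finite, and take $F$ as in (1). Define unnormalized vectors
$$v_t=\sum_{\gamma\in F}e^{-i\gamma t}|\gamma\rangle .$$
Then $e^{-irL}v_t=v_{t+r}$. Also $\operatorname{Av}_t v_tv_t^*=1$, where $\operatorname{Av}_t$ denotes the mean value over $\mathbb R$ of a trigonometric polynomial.

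For an operator $\Xi$ on the input space tensored with $\mathbb C^F$, put
$$\Lambda(\Xi)=\operatorname{Av}_t\ \mathcal U_t\Phi\,\mathcal U_{-t}\big((1\otimes v_t^*)\,\Xi\,(1\otimes v_t)\big).$$
This is a channel. It is covariant because the mean is translation invariant.

Use the clock state
$$\chi=\frac1{|F|}\int g(s)\,v_{-s}v_{-s}^*\,ds .$$
It is faithful, since distinct exponentials are linearly independent on every interval. Its derivative $\dot\chi$ is given by the same formula with $g'$ in place of $g$. Lemma 3 with $z=g'/g$ gives $Q(\chi,L)\le\mathcal F(g)$.

Since $v_t^*\chi v_t=|F|^{-1}\int g(s)\sum_{\gamma,\gamma'}e^{i(\gamma-\gamma')(t+s)}ds$, we have
$$\Lambda(\rho\otimes\chi)=\sum_{\nu\in S}\frac{|F\cap(F+\nu)|}{|F|}\Big(\int g(s)e^{i\nu s}ds\Big)\Phi_\nu(\rho).$$
By (1), these states tend to $\tau$, so they are eventually faithful. By monotonicity and additivity, $I$ is at most $I(\rho,A)+C\mathcal F(g)$ on them. Continuity (Lemma 6) completes the proof. ∎

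## 5. From approximate conversion to an inequality for $I$

Call a system *split* if it has the form $(\sigma^1\otimes\dots\otimes\sigma^k,\ B^1\boxplus\dots\boxplus B^k)$, where each state $\sigma^m$ has simple spectrum. Fix a split system $(\sigma,B)$. Suppressing $n$ in the notation, write
$$\omega=\sigma^{\otimes n},\qquad U_s=e^{-isB^{(n)}},\qquad \omega_s=U_s\omega U_s^*,\qquad X_s=\omega^{-1/2}U_s\omega^{1/2}.$$

Apply Schur–Weyl duality to each of the $k$ factors. The space of $\omega$ becomes $\bigoplus_\lambda V_\lambda\otimes W_\lambda$, where the $W_\lambda$ are inequivalent irreducible representations of the product $\mathfrak S_n^k$ of symmetric groups. Both $\omega$ and $U_s$ preserve the blocks and act trivially on the factors $W_\lambda$. Write
$$\omega=\bigoplus_\lambda q_\lambda\,\frac{R_\lambda}{\operatorname{Tr}R_\lambda}\otimes\frac1{\dim W_\lambda},\qquad R=\bigoplus_\lambda R_\lambda\otimes1,$$
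where $(q_\lambda)$ is a probability vector, $R_\lambda>0$, and $\|R_\lambda\|=1$.

**Lemma 8.** *There are constants $Z,K$, and for each $\eta>0$ constants $K_\eta,s_\eta>0$, all independent of $n$ and $\lambda$, such that*
$$1\le\operatorname{Tr}R_\lambda\le\operatorname{Tr}R_\lambda^{1/2}\le Z,\tag{4}$$
*and, for $|s|\le s_\eta$,*
$$\|X_sR^\eta\|,\ \|R^\eta X_s\|\le e^{K_\eta ns^2},\tag{5}$$
$$\|X_{-s}R^\eta X_s\|\le e^{K\eta ns^2},\tag{6}$$
$$\|\omega_s\omega^{-1/2}\|_2\le e^{Kns^2}.\tag{7}$$

*Proof.* All four bounds pass to tensor products, so assume $k=1$. Let $\sigma=\operatorname{diag}(p_1>\dots>p_d)$. The index $\lambda$ is a partition of $n$, and $V_\lambda$ carries the irreducible representation $\pi_\lambda$ of $GL_d$ with highest weight $\lambda$. It satisfies $\pi_\lambda(y^*)=\pi_\lambda(y)^*$.

By the Poincaré–Birkhoff–Witt theorem, $V_\lambda$ is spanned by ordered monomials in the lowering operators $E_{ji}$, $i<j$, applied to a highest weight vector. That vector is an eigenvector of $\pi_\lambda(\sigma)$ with eigenvalue $p^\lambda=\prod_i p_i^{\lambda_i}$. Each $E_{ji}$ multiplies the eigenvalue by $p_j/p_i<1$. Hence $R_\lambda=p^{-\lambda}\pi_\lambda(\sigma)$, and (4) holds with
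$$Z=\prod_{i<j}\big(1-\sqrt{p_j/p_i}\big)^{-1}.$$
The same description of the weights, together with the singular value decomposition, gives
$$\|\pi_\lambda(y)\|=\prod_i\mathsf s_i(y)^{\lambda_i},\tag{8}$$
where $\mathsf s_1(y)\ge\dots\ge\mathsf s_d(y)$ are the singular values of $y$.

We use the following case of first-order perturbation theory. Suppose a smooth Hermitian family is diagonal with simple spectrum at $s=0$, and its derivative there has zero diagonal. Then its eigenvalues move by $O(s^2)$.

We have $X_s=x_s^{\otimes n}$, where
$$x_s=\sigma^{-1/2}e^{-isB}\sigma^{1/2}=1+sY+O(s^2),\qquad Y=-i\sigma^{-1/2}B\sigma^{1/2}.$$
The diagonal of $Y$ is purely imaginary. The families $\sigma^\eta x_s^*x_s\sigma^\eta$ and $\sigma^\eta x_sx_s^*\sigma^\eta$ both have derivative $\sigma^\eta(Y+Y^*)\sigma^\eta$ at zero, which has zero diagonal. So the singular values of $x_s\sigma^\eta$ and of $\sigma^\eta x_s$ are $p_i^\eta(1+O_\eta(s^2))$. Now (8) and $\sum_i\lambda_i=n$ give (5).

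Next, $x_{-s}\sigma^\eta x_s=e^{\eta H_s}$, where
$$H_s=x_{-s}(\log\sigma)x_s=\log\sigma+s[\log\sigma,Y]+O(s^2).$$
The commutator has zero diagonal. Hence $\operatorname{Re}H_s=(H_s+H_s^*)/2$ has eigenvalues $\log p_i+O(s^2)$, with an error that does not involve $\eta$.

Every matrix $N$ satisfies $\|e^N\|\le\|e^{\operatorname{Re}N}\|$, as one sees by differentiating $\|e^{tN}v\|^2$. Applying this to $N=\eta\,d\pi_\lambda(H_s)$ and using (8), we get
$$\|\pi_\lambda(e^{\eta H_s})\|\le\|\pi_\lambda(e^{\eta\operatorname{Re}H_s})\|\le p^{\eta\lambda}e^{K\eta ns^2}.$$
This is (6).

Finally, $\operatorname{Tr}\sigma_s^2\sigma^{-1}=1+\operatorname{Tr}(\sigma_s-\sigma)^2\sigma^{-1}=1+O(s^2)$. This gives (7), after increasing $K$ if necessary. ∎

**Proposition 9 (filter).** *Let $g$ be a window. For each $n$, let $u\mapsto\tau_{n,u}$ be a continuous family of states such that*
$$\varepsilon_n=\int g(u)\,\|\tau_{n,u}-\omega_{u/\sqrt n}\|_1\,du\to0 .$$
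*Then for every $\delta>0$ and all large $n$, there is a channel $\mathcal C_n$ with*
$$\int g(u)\,U_{u/\sqrt n}^*\,\mathcal C_n(\tau_{n,u})\,U_{u/\sqrt n}\,du\ \le\ (1+\delta)\,\omega .\tag{9}$$

*Proof.* Let $g$ be supported in $[-\ell,\ell]$. Write $s=u/\sqrt n$, so that $ns^2\le\ell^2$, and let $\mathbb E$ denote integration against $g(u)\,du$. Put
$$\|\xi\|_\omega=\|\omega^{-1/2}\xi\omega^{-1/2}\|.$$
We must bound this norm of the left side of (9) by $1+\delta$. Parameters $\eta,\theta\in(0,1)$, independent of $n$, will be chosen at the end. We take $n$ large enough for each use of Lemma 8.

*Construction.* The channel first averages over $\mathfrak S_n^k$. This fixes $\omega_s$ and contracts the trace norm. We may therefore assume that
$$\Delta_u:=\tau_{n,u}-\omega_s=\bigoplus_\lambda\Delta_{u,\lambda}\otimes\frac1{\dim W_\lambda},\qquad\sum_\lambda\mathbb E\|\Delta_{u,\lambda}\|_1\le\varepsilon_n .$$
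Call $\lambda$ *good* if $\mathbb E\|\Delta_{u,\lambda}\|_1\le\sqrt{\varepsilon_n}\,q_\lambda$. Let $\Pi$ be the projection onto the good blocks. It commutes with $\omega$, $R$ and $U_s$, and $\operatorname{Tr}\omega(1-\Pi)\le\sqrt{\varepsilon_n}$.

Let $P$ be the spectral projection of $R$ for $[\theta,1]$. Define
$$\Gamma=\Pi PR^\eta,\qquad\zeta=\frac{R\omega R}{\operatorname{Tr}R\omega R},\qquad\mathcal C_n(\xi)=\Gamma\xi\Gamma+\operatorname{Tr}[(1-\Gamma^2)\xi]\,\zeta .$$
Since $0\le\Gamma\le1$, this is a channel. We estimate the contributions of the three terms in
$$\mathcal C_n(\tau_{n,u})=\Gamma\omega_s\Gamma+\Gamma\Delta_u\Gamma+\operatorname{Tr}[(1-\Gamma^2)\tau_{n,u}]\,\zeta .$$

*First term.* We have $\|U_s^*\Gamma\omega_s\Gamma U_s\|_\omega=\|X_{-s}\Gamma X_s\|^2$. Write
$$PR^\eta=R^\eta-R^{\eta/3}\cdot(1-P)R^{\eta/3}\cdot R^{\eta/3}.$$
The middle factor has norm at most $\theta^{\eta/3}$. By (5) and (6), the first term contributes at most
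$$\big(e^{K\eta\ell^2}+\theta^{\eta/3}e^{2K_{\eta/3}\ell^2}\big)^2.\tag{10}$$

*Second term.* We have
$$\omega^{-1/2}U_s^*\Gamma\Delta_u\Gamma U_s\omega^{-1/2}=(X_{-s}R^\eta)\big(\Pi P\omega^{-1/2}\Delta_u\omega^{-1/2}P\Pi\big)(X_{-s}R^\eta)^*.$$
All factors are block diagonal. The middle one vanishes on blocks that are not good. On a good block, its norm is at most $Z\|\Delta_{u,\lambda}\|_1/(\theta q_\lambda)$, by (4) and the definition of $P$. Integrate over $u$ in each block, and then take the maximum over the blocks. By (5), the contribution is at most
$$Z\theta^{-1}e^{2K_\eta\ell^2}\sqrt{\varepsilon_n}.\tag{11}$$

*Third term.* By (4), $\operatorname{Tr}R\omega R=\sum_\lambda q_\lambda\operatorname{Tr}R_\lambda^3/\operatorname{Tr}R_\lambda\ge1/Z$. Hence (5), with exponent $1$, gives
$$\|U_s^*\zeta U_s\|_\omega\le Z\|X_{-s}R\|^2\le Ze^{2K_1\ell^2}.$$
To bound the coefficient of $\zeta$, use
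$$1-\Gamma^2\le(1-\Pi)+(1-P)+(1-R^{2\eta}).$$
For $0<r\le1$ we have $r\,1_{\{r<\theta\}}\le\sqrt\theta\sqrt r$ and $r(1-r^{2\eta})\le2\eta r\log(1/r)\le2\eta\sqrt r$. So (4) gives
$$\operatorname{Tr}\omega(1-\Gamma^2)\le\sqrt{\varepsilon_n}+Z\sqrt\theta+2Z\eta .$$
For $0\le D\le1$, Cauchy–Schwarz and (7) give
$$\operatorname{Tr}D\omega_s\le\|\omega^{1/2}D\|_2\,\|\omega_s\omega^{-1/2}\|_2\le e^{K\ell^2}(\operatorname{Tr}\omega D)^{1/2}.$$
Taking $D=1-\Gamma^2$, we see that the third term contributes at most
$$Ze^{2K_1\ell^2}\Big(\varepsilon_n+e^{K\ell^2}\big(\sqrt{\varepsilon_n}+Z\sqrt\theta+2Z\eta\big)^{1/2}\Big).\tag{12}$$

*Choice of parameters.* The sum of (10), (11) and (12) tends to $1$ if we let first $n\to\infty$, then $\theta\to0$, and then $\eta\to0$. So for suitable fixed $\eta$ and $\theta$, it is at most $1+\delta$ for all large $n$. ∎

**Proposition 10 (comparison).** *Let $(\rho,A)$ be a system and $(\sigma,B)$ a split system. Suppose there are channels $\Phi_n$, not necessarily covariant, with*
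$$\big\|\Phi_n\big((\rho_{u/\sqrt n})^{\otimes n}\big)-(\sigma_{u/\sqrt n})^{\otimes n}\big\|_1\to0\quad\text{for every }u\in\mathbb R.\tag{13}$$
*Then $I(\sigma,B)\le I(\rho,A)$.*

*Proof.* Fix a window $g$ and numbers $\delta,t\in(0,1)$. By dominated convergence, Proposition 9 applies to $\tau_{n,u}=\Phi_n((\rho_{u/\sqrt n})^{\otimes n})$. Take $n$ large, and let $\tau$ be the state on the left of (9).

Apply Lemma 7 to the system $(\rho^{\otimes n},A^{(n)})$, the channel $T_t^{\otimes n}\mathcal C_n\Phi_n$, and the window $\sqrt n\,g(\sqrt n\,s)$. This window has $\mathcal F$-value $n\mathcal F(g)$. Since $T_t^{\otimes n}$ is covariant and has faithful outputs,
$$I(T_t^{\otimes n}\tau,B^{(n)})\le nI(\rho,A)+Cn\mathcal F(g).$$

By (9), $(1-\delta)\tau\le\omega$. Thus $\omega=(1-\delta)\tau+\delta\xi$ for a state $\xi$, and
$$(T_t\sigma)^{\otimes n}=(1-\delta)\,T_t^{\otimes n}\tau+\delta\,T_t^{\otimes n}\xi .$$
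Apply additivity and Lemmas 6 and 4, and divide by $n$:
$$I(T_t\sigma,B)\le I(\rho,A)+C\mathcal F(g)+C\delta M_t .$$
Let $\delta\to0$ and $\mathcal F(g)\to0$. Then let $t\to0$, using continuity. ∎

## 6. The profile of a system

Let $E_{ij}$ be the matrix units of an eigenbasis of $\rho$. For $r>0$, put
$$A_r=\sum_{p_i/p_j=r}A_{ij}E_{ij}.$$
Then $\rho A_r\rho^{-1}=rA_r$ and $A=A_1+\sum_{r<1}(A_r+A_r^*)$. The *profile* of $(\rho,A)$ is the finitely supported function
$$w_{\rho,A}(r)=\operatorname{Tr}\rho[A_r^*,A]=\sum_{p_i/p_j=r}(p_j-p_i)|A_{ij}|^2,\qquad0<r<1 .$$
It vanishes at $r$ exactly when $A_r=0$. Profiles add under tensor products, because $(A\boxplus B)_r=A_r\boxplus B_r$.

The next lemma is a form of quantum local asymptotic normality; compare [11, 12]. We give a direct proof by swapping the collective fluctuations of the two systems.

**Lemma 11.** *If $(\rho,A)$ and $(\sigma,B)$ have the same profile $w$, then there are channels satisfying (13).*

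*Proof.* We use the inequality
$$\|MM^*-M'M'^*\|_1\le2\|M-M'\|_2\qquad(\|M\|_2=\|M'\|_2=1).\tag{14}$$

*Removing the commuting parts.* Let $\rho_t'$ be the orbit of $\rho$ under $A-A_1$. Since $A_1$ commutes with $\rho^{1/2}$, the Hilbert–Schmidt unit vectors $\rho_t^{1/2}$ and $(\rho_t')^{1/2}$ differ by $O(t^2)$. Their inner product is real, so it equals $1-O(t^4)$. At $t=u/\sqrt n$, the inner product of their $n$-th tensor powers tends to $1$. By (14), we may assume $A_1=0$, and likewise $B_1=0$.

*A fourth moment bound.* Put $\Omega=\rho^{\otimes n}\otimes\sigma^{\otimes n}$ and $N(X)=\|X\Omega^{1/4}\|_4$. The norm $N$ is invariant under conjugation by unitaries commuting with $\Omega$. It satisfies $N(X\otimes Y)=N(X\otimes1)N(1\otimes Y)$.

For a fixed matrix $X$ with $\operatorname{Tr}\rho X=0$, we claim that
$$N(X^{(n)}\otimes1)=O(\sqrt n).\tag{15}$$
Let $X_{[j]}$ denote $X$ acting on site $j$, and let $\varrho=\rho^{\otimes n}$. The fourth power of the left side of (15) is
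$$\sum_{i,j,k,l}\operatorname{Tr}\big(X_{[i]}\varrho^{1/2}X_{[j]}^*X_{[k]}\varrho^{1/2}X_{[l]}^*\big).$$
A term vanishes if some index occurs exactly once. There remain $O(n^2)$ uniformly bounded terms, which proves (15). The same bound holds on the second factor.

*The swap.* On the first factor, put $x=A^{(n)}/\sqrt n$ and $a_r=A_r^{(n)}/\sqrt n$. On the second, put $y=B^{(n)}/\sqrt n$ and $b_r=B_r^{(n)}/\sqrt n$. Define
$$G=\sum_{r<1,\ w(r)>0}\frac{a_r^*b_r-a_rb_r^*}{w(r)} .$$
Then $G^*=-G$, and $G$ commutes with $\Omega$.

In what follows, $O(\cdot)$ refers to the norm $N$. By (15), the operators $a_r,b_r$ and their adjoints are $O(1)$. Also $[a_r^*,x]=n^{-1}[A_r^*,A]^{(n)}$ and $[a_r,x]=n^{-1}[A_r,A]^{(n)}$. Subtracting the means and using (15) gives
$$[a_r^*,x]=w(r)+O(n^{-1/2}),\qquad[a_r,x]=-w(r)+O(n^{-1/2}).$$
The same formulas hold for $b_r$ and $y$. Since $N$ is multiplicative across the two factors,
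$$[G,x]=y+O(n^{-1/2}),\qquad[G,y]=-x+O(n^{-1/2}).$$
Consequently the derivative of $e^{-tG}(x\cos t+y\sin t)e^{tG}$ is $O(n^{-1/2})$, uniformly in $t$. Integrate from $0$ to $\pi/2$. With $V=e^{\pi G/2}$ and $x'=VxV^*$, this gives
$$N(x'-y)=O(n^{-1/2}).$$

Duhamel's formula and Hölder's inequality now yield
$$\|(e^{-iux'}-e^{-iuy})\Omega^{1/2}\|_2\le|u|\,N(x'-y)\sup_{|v|\le|u|}\|\Omega^{-1/4}e^{-ivy}\Omega^{1/2}\|_4 .\tag{16}$$
With $s=v/\sqrt n$, the fourth power of the last norm is
$$\big(\operatorname{Tr}[(\sigma^{-1/2}\sigma_s)^2]\big)^n=\big(1+\operatorname{Tr}[(\sigma^{-1/2}(\sigma_s-\sigma))^2]\big)^n .$$
This is bounded in $n$, since $\|\sigma_s-\sigma\|\le2\|B\||u|/\sqrt n$. So the right side of (16) tends to zero.

Since $V$ commutes with $\Omega$, (14) gives
$$\big\|V\big((\rho_{u/\sqrt n})^{\otimes n}\otimes\sigma^{\otimes n}\big)V^*-\rho^{\otimes n}\otimes(\sigma_{u/\sqrt n})^{\otimes n}\big\|_1\to0 .$$
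The channels $\Phi_n(\xi)=\operatorname{Tr}_1[V(\xi\otimes\sigma^{\otimes n})V^*]$ therefore satisfy (13). ∎

Applying Lemma 11 and Proposition 10 in both directions gives the following.

**Corollary 12.** *Split systems with the same profile have the same value of $I$.*

## 7. Proofs of the theorems

### Proof of Theorem 1

Proposition 5 proves **(a)⇒(b)**.

**(b)⇒(c).** *Step 1: $I$ is linear in the profile.* Let $\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. For $0<r<1$ and $a\ge0$, consider the qubit system
$$\mathsf S(r,a)=\Big(\frac{\operatorname{diag}(r,1)}{1+r},\ \sqrt{\frac{a(1+r)}{1-r}}\ \Sigma\Big).$$
Its profile equals $a$ at $r$ and vanishes elsewhere. The split systems $\mathsf S(r,a+b)$ and $\mathsf S(r,a)\otimes\mathsf S(r,b)$ have the same profile. By Corollary 12, $a\mapsto I(\mathsf S(r,a))$ is an additive function on $[0,\infty)$. It is nonnegative, hence linear:
$$I(\mathsf S(r,a))=a\,\alpha(r).$$

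If $\rho$ has simple spectrum, then $(\rho,A)$ is split. It has the same profile $w$ as the finite product $\bigotimes_r\mathsf S(r,w(r))$. Therefore
$$I(\rho,A)=\sum_rw(r)\alpha(r).$$

*Step 2: the spectral formula.* For $x,y>0$, define
$$h(x,y)=\frac{x+y}2\ I\Big(\frac{\operatorname{diag}(x,y)}{x+y},\Sigma\Big).$$
This function is nonnegative, symmetric and homogeneous of degree one. It is continuous by Lemma 6, and $h(x,x)=0$ by domination. For $x<y$, Step 1 gives $h(x,y)=\frac12(y-x)\alpha(x/y)$. Hence
$$I(\rho,A)=\sum_{i,j}h(p_i,p_j)|A_{ij}|^2\tag{17}$$
whenever $\rho$ has simple spectrum.

The right side of (17) is continuous in $\rho$. This is clear when $h$ is a polynomial, and it follows in general by uniform approximation on compact sets. The left side is continuous by Lemma 6. So (17) holds for every system.

*Step 3: the kernel.* Extend $I$ homogeneously to positive definite matrices, where (17) remains valid. By (17), $I$ is additive on direct sums. The map that adds the two diagonal blocks is a covariant channel. Thus
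$$I(X+Y,A)\le I(X\oplus Y,A\oplus A)=I(X,A)+I(Y,A),$$
so $I(\cdot,A)$ is convex on the positive definite cone.

Put $\varphi(t)=h(t,1)$. For every positive definite $X$ and every vector $v$, (17) gives
$$I\Big(X\oplus1,\begin{pmatrix}0&v\\v^*&0\end{pmatrix}\Big)=2\,v^*\varphi(X)v .$$
Hence $\varphi$ is operator convex on $(0,\infty)$. Every such function has a representation
$$\varphi(t)=\varphi(1)+\varphi'(1)(t-1)+(t-1)^2k(t),\qquad k(t)=b+\int_{[0,\infty)}\frac{d\nu(s)}{t+s},$$
where $b\ge0$ and $\nu$ is a positive measure with $\int(1+s)^{-1}d\nu<\infty$; see [16]. Since $\varphi\ge0$ and $\varphi(1)=0$, the first two terms vanish.

As $I\not\equiv0$, the function $k$ is strictly positive. It is operator decreasing, so $f=1/k$ is operator monotone. Symmetry and homogeneity of $h$ give $\varphi(t)=t\varphi(1/t)$, and hence $f(t)=tf(1/t)$. Finally,
$$h(x,y)=y\,\varphi(x/y)=\frac{(x-y)^2}{y f(x/y)} .$$
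Thus $I=J^c$. The values of $I$ on qubits determine $c$ off the diagonal, and continuity determines it on the diagonal.

**(c)⇒(a).** Invariance is clear. Convexity is [3, Proposition 3.3 and the proof of Theorem 3.7], where regularity is not used; see also [4]. Additivity follows by evaluating $J^c$ in a product eigenbasis, since $(x-y)^2c(x,y)$ is homogeneous of degree one and vanishes for $x=y$.

By [3, Corollary 2.4], there is a measure $\mu$ of mass $c(1,1)$ with
$$c(x,y)=\int_0^1\frac{1+\lambda}2\Big(\frac1{x+\lambda y}+\frac1{\lambda x+y}\Big)d\mu(\lambda).$$
By convexity of $1/x$, the integrand is at most $(x+y)/(2xy)$. Therefore $0\le J^c\le c(1,1)\,Q$. ∎

### Proof of Theorem 2

**(i)** We first prove domination, in the form
$$I(\rho,A)\le\|[A,\rho^{1/2}]\|_2^2\le Q(\rho,A).\tag{18}$$
The second inequality follows from $(\sqrt{p_i}-\sqrt{p_j})^2\le(p_i-p_j)^2/p_j$. For the first we distinguish the two cases.

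Suppose $I$ is convex. Its closure $\bar I$, defined as in Section 3, is convex, is bounded by the variance, and equals $I$ on faithful states. Choose an orthonormal eigenbasis $Ae_k=a_ke_k$, and put $v_k=\rho^{1/2}e_k$. Then $\rho=\sum_kv_kv_k^*$. A variance is at most the second moment about any point, so
$$I(\rho,A)\le\sum_k\|(A-a_k)v_k\|^2=\|[A,\rho^{1/2}]\|_2^2 .$$

Suppose instead that $I$ is monotone. Let $\psi=\sum_k\rho^{1/2}|k\rangle\otimes|k\rangle$ and $\tilde A=A\boxplus(-A^T)$, so that $\|\tilde A\psi\|=\|[A,\rho^{1/2}]\|_2$. The faithful state $(1-t)\psi\psi^*+t\,\rho\otimes1/d$ has first marginal $\rho$. Hence $I(\rho,A)$ is at most the variance of $\tilde A$ in this state. Letting $t\to0$ proves (18).

By Theorem 1, either $I=0$, in which case we take $\kappa=0$, or $I=J^c$. In the second case, apply the variance bound to $(\operatorname{diag}(p,1-p),\Sigma)$:
$$2(1-2p)^2c(p,1-p)\le1 .$$
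Letting $p\to0$ gives $m(c)\ge2$. So $c$ is regular, and $I=\kappa I^c$ with $\kappa=2/m(c)\le1$.

**(ii)** We have $I\le\operatorname{Var}$ on all states. In the convex case, this follows from concavity of the variance. In the monotone case, purify $\rho$ and use the observable $A\otimes1$. Part (i) then gives $I=\kappa I^c$ on faithful states. In particular $I(1/d,A)=0$.

For every state $\rho$, convexity or monotonicity now gives $I(T_t\rho,A)\le I(\rho,A)$. If $I$ is lower semicontinuous, it follows that
$$I(\rho,A)=\lim_{t\to0}I(T_t\rho,A)=\kappa I^c(\rho,A).$$
Evaluating at a pure state with nonzero variance gives $\kappa=1$. ∎

## 8. The role of the hypotheses

**Domination cannot be dropped from Theorem 1.** The relative entropy
$$\operatorname{Tr}\rho\big(\log\rho-\log(e^{-iA}\rho e^{iA})\big)$$
is nonnegative, smooth, invariant, convex, additive and monotone, and it vanishes when $[\rho,A]=0$. On the systems $(\operatorname{diag}(\frac13,\frac23),t\Sigma)$ it is a nonzero periodic function of $t$. So it is not of the form $J^c$.

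**Additivity cannot be dropped.** The functional $\frac12\|[\rho,A]\|_2^2$ is continuous, invariant and convex, and it equals the variance on pure states. It is not additive. It is an endpoint of Kimura's family of such examples [10].

**Convexity or monotonicity is needed in Theorem 2.** The variance itself satisfies all the other hypotheses.

**Lower semicontinuity is needed for the last assertion of Theorem 2.** Let $\Pi_\rho$ be the support projection of $\rho$, and put
$$I_0(\rho,A)=\operatorname{Tr}\rho A(1-\Pi_\rho)A .$$
This functional appears in [11]. It is the pointwise limit of Hansen's $\lambda$-skew informations as $\lambda\to0$. It is therefore invariant, convex, additive and monotone, and it equals the variance on pure states. It vanishes on faithful states. The functionals $\kappa I^c+(1-\kappa)I_0$ show that, without lower semicontinuity, every $\kappa\in[0,1]$ occurs.
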